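\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\newcommand{\calC}{\mathcal{C}}

\title[Exotic projective planes from wall-crossing]{Equivalent exotic projective planes in $S^2\times S^2$ from wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

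\begin{document}

\begin{abstract}
Konno, Mallick and Taniguchi proved that some closed simply-connected 4-manifold contains two projective planes which are related by a diffeomorphism and are topologically isotopic, but are not smoothly isotopic. We give a short proof of this theorem, in which the 4-manifold is $S^2\times S^2$. One surface is the graph of $z\mapsto z^3$ with a standard crosscap added, and the other is its image under the exchange of the two factors. The only input from gauge theory is the ordinary Seiberg--Witten invariant with its wall-crossing formula. No families, real structures, branched covers or corks are needed.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces in a 4-manifold can be isotopic topologically without being isotopic smoothly. This was discovered by Finashin, Kreck and Viro \cite{FKV87} for non-orientable surfaces in $S^4$. Rim surgery \cite{FS97} later supplied many orientable examples, and Miyazawa \cite{Mi23} found infinitely many such projective planes in $S^4$. In these constructions one shows that no diffeomorphism of the 4-manifold carries one surface to the other.

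The problem is more delicate when such a diffeomorphism exists, because the two pairs (4-manifold, surface) are then the same. Baraglia \cite{Ba20} and Auckly \cite{Au23} constructed orientable examples of this kind using Seiberg--Witten theory for families. Konno, Mallick and Taniguchi \cite{KMT24} then did so for projective planes. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Exotic projective planes and wall-crossing}

We use the terminology of \cite{KMT24}.

\begin{defi}
Let $M$ be a closed oriented smooth 4-manifold. Two smooth embeddings $i,i'$ of a closed surface into $M$ are \emph{equivalent} if $i'=f\circ i$ for some orientation-preserving diffeomorphism $f$ of $M$. They form an \emph{exotic pair} if they are related by an ambient topological isotopy, but not by a smooth isotopy.
\end{defi}

\begin{theo}[{\cite[Theorem 1.4]{KMT24}}]\label{thm:KMT}
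Some closed simply-connected smooth 4-manifold admits two equivalent embeddings of $\RP^2$ that form an exotic pair.
\end{theo}

The proof in \cite{KMT24} takes the Akbulut cork and glues it to a 4-manifold over which the cork twist extends. It then passes to a double branched cover and applies a new diagonalization theorem, obtained from a family version of the real Bauer--Furuta invariant. The smallest resulting 4-manifold has intersection form $2(+1)\oplus 11(-1)$.

Our example can be written down directly. Set $X=S^2\times S^2=\CP^1\times\CP^1$, and let $s(z,w)=(w,z)$. The graph $\Gamma=\{(z,z^3)\}\subset X$ is a sphere of self-intersection $6$. The two standard projective planes in $S^4$ have normal Euler numbers $\pm2$; let $R$ be the one with Euler number $+2$. Define
\[
(X,P):=(X,\Gamma)\,\#\,(S^4,R),
\]
and let $i:\RP^2\to X$ be a parametrization of $P$.

\begin{theo}\label{thm:main}
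Let $f$ be an orientation-preserving diffeomorphism of $X=S^2\times S^2$ which acts on $H_2(X;\Z)$ as $s$ does, for example $f=s$. Then:
\begin{enumerate}
\item[(i)] the embeddings $i$ and $f\circ i$ are topologically isotopic;
\item[(ii)] they are not smoothly isotopic, and neither are their images $P$ and $f(P)$.
\end{enumerate}
\end{theo}

The embeddings $i$ and $s\circ i$ are equivalent by definition, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:KMT}. It also lowers the second Betti number of the ambient manifold from $13$ to $2$.

Here is the idea of (ii). The Euler number of $P$ is $8$, and $\#_{10}\CPb$ contains an evident projective plane of Euler number $-8$. Gluing the two exteriors gives a closed manifold $N$ with $b^+=1$ and $b^-=11$. A smooth isotopy from $f(P)$ to $P$ would produce a diffeomorphism of $N$ that exchanges the two sides of a Seiberg--Witten wall, which is impossible. We never need to know the diffeomorphism type of $N$, only its intersection form.

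\begin{rem}
The closest precedent that we know for this argument is the work of Borman, Li and Wu \cite{BLW14}. They study Lagrangian projective planes, which have Euler number $-1$, by cutting them out and replacing them with symplectic $(-4)$-spheres. They find mod $2$ homologous projective planes in $\CP^2\#k\CPb$, $k\geq10$, that are not smoothly isotopic \cite[Proposition 1.4]{BLW14}; that statement does not address topological isotopy. Our gluing is a variant of this replacement for a large positive Euler number, and it involves no symplectic geometry. The large Euler number allows the negative definite part of $N$ to come almost entirely from the piece glued in, which is why $X$ can be so small.

Cutting and regluing along projective planes goes back to Price \cite{Pr77}, and Seiberg--Witten constraints on their Euler numbers appear in \cite{Ba24}. The use of walls to restrict diffeomorphisms when $b^+=1$ is due to Friedman and Morgan \cite{FM88}. The proof of (i) follows Boyer's method for orientable surfaces \cite{Bo93}. From \cite{KMT24} we keep the plan of moving a surface by a diffeomorphism whose action on homology cannot be realized by a diffeomorphism of the pair.
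\end{rem}

\subsection{The relation with corks}

Although no cork is used in Theorem~\ref{thm:main}, one can be brought in afterwards. In the language of \cite{KMT24}, a cork $(C,\tau)$ in $M$ is \emph{non-effective} if twisting along it returns a manifold diffeomorphic to $M$. It is \emph{simple} if $\tau$ extends to a diffeomorphism $\tilde\tau$ of $C\#S^2\times S^2$ (or of $C\#\CP^2$). Two surfaces in this stabilization are \emph{associated} to the cork if $\tilde\tau$ maps one to the other.

\begin{cor}\label{cor:cork}
Let $C\subset S^4$ be the Akbulut cork, embedded in its double. It is simple and non-effective, and $C\#S^2\times S^2$ contains two associated projective planes which are equivalent and exotic in $S^4\#S^2\times S^2$.
\end{cor}

This is the analog of \cite[Theorem 1.8]{KMT24} with $S^2\times S^2$ in place of $\CP^2$. We do not reprove the $\CP^2$ version, the criterion for corks in \cite[Theorem 1.11]{KMT24}, or the results of that paper on other types of submanifolds.

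\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} states the classical results that we use. Section~\ref{sec:exteriors} describes exteriors of projective planes and constructs $N$. Theorem~\ref{thm:main} and Corollary~\ref{cor:cork} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries: wall-crossing and homeomorphisms}\label{sec:prelim}

Homology has integer coefficients unless stated otherwise. In a closed oriented 4-manifold we identify $H^2$ with $H_2$ by Poincar\'e duality.

Let $N$ be a closed, simply-connected, oriented smooth 4-manifold with $b^+(N)=1$. The classes of positive square in $H_2(N;\R)$ form two opposite cones, $\calC$ and $-\calC$. Let $c\in H_2(N)$ be a characteristic class with
\begin{equation}\label{eq:dim}
c^2=2\chi(N)+3\sigma(N),
\end{equation}
so that its Seiberg--Witten moduli space has dimension zero. Each cone gives an invariant $\SW(c,\pm\calC)\in\Z/2$. It counts the solutions for a generic perturbation whose harmonic part lies far out in that cone. The following properties are standard; see \cite{KM94}, \cite{LL95} and \cite[Chapter 6]{Mo96}.

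\begin{theo}\label{thm:SW}
For $N$ and $c$ as above, and either cone $\calC$, we have:
\begin{enumerate}
\item[(a)] $\SW(G_*c,G_*\calC)=\SW(c,\calC)$ for every orientation-preserving diffeomorphism $G$ of $N$;
\item[(b)] (conjugation) $\SW(-c,\calC)=\SW(c,-\calC)$;
\item[(c)] (wall-crossing) $\SW(c,\calC)\neq\SW(c,-\calC)$.
\end{enumerate}
\end{theo}

These give the following well-known form of the Friedman--Morgan obstruction.

\begin{lem}\label{lem:wall}
No orientation-preserving diffeomorphism $G$ of $N$ sends $c$ to $-c$ and fixes a class of positive square.
\end{lem}

\begin{proof}
Such a $G$ preserves $\calC$. By (a) and (b), $\SW(c,\calC)=\SW(-c,\calC)=\SW(c,-\calC)$. This contradicts (c).
\end{proof}

For the topological isotopy we need two results, which are also contained in the theorem of Orson and Powell used for the same purpose in \cite{KMT24}. For a lattice $L$, we write $L^*$ for its dual.

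\begin{theo}[{Boyer \cite[Theorem 0.7, Proposition 0.8]{Bo86}; see also \cite[Corollary C]{OP25}}]\label{thm:Boyer}
Let $E$ be a compact simply-connected spin 4-manifold whose boundary is a rational homology sphere. Suppose that an isometry of $H_2(E)$ acts trivially on $H_2(E)^*/H_2(E)\cong H_1(\del E)$. Then it is induced by a homeomorphism of $E$ which is the identity on $\del E$.
\end{theo}

\begin{theo}[{Perron \cite{Pe86}, Quinn \cite[Theorem 1.1]{Qu86}; see also \cite{GGHKP}}]\label{thm:PQ}
An orientation-preserving homeomorphism of a closed simply-connected 4-manifold which acts trivially on $H_2$ is topologically isotopic to the identity.
\end{theo}

\section{Exteriors of projective planes}\label{sec:exteriors}

\subsection{Projective planes with a dual sphere}

Let $M$ be a closed, simply-connected, oriented smooth 4-manifold, and let $Q\subset M$ be a smoothly embedded projective plane. Assume that $Q$ has a \emph{dual sphere}, meaning an embedded sphere that meets $Q$ transversely in one point. Write $\nu Q$ for a closed tubular neighborhood, $E=M\setminus\operatorname{int}\nu Q$ for the exterior, and
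\[
L=\{x\in H_2(M)\mid x\cdot[Q]\equiv0 \bmod 2\}.
\]

\begin{lem}\label{lem:exterior}
The exterior $E$ is simply-connected, and inclusion identifies $H_2(E)$ with $L$. Moreover, $H_1(\del E)$ is naturally isomorphic to $L^*/L$ and has order $4$.
\end{lem}

\begin{proof}
The group $\pi_1(E)$ is normally generated by a meridian of $Q$, and this meridian bounds the punctured dual sphere. By excision and duality, $H_k(M,E)\cong H^{4-k}(Q)$. This is $0$ for $k=3$ and $\Z/2$ for $k=2$. Hence there is an exact sequence
\[
0\to H_2(E)\to H_2(M)\to\Z/2,
\]
where the last map is the mod $2$ intersection with $Q$. The dual sphere shows that this map is onto. So $H_2(E)=L$ has index $2$ in a unimodular lattice, and $|L^*/L|=4$. Finally, $H_1(\del E)$ is the cokernel of $H_2(E)\to H_2(E,\del E)\cong L^*$.
\end{proof}

The next lemma will let us extend diffeomorphisms across whatever is glued to $E$.

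\begin{lem}\label{lem:normal}
Let $g$ be an orientation-preserving diffeomorphism of $M$ with $g(Q)=Q$, and suppose that $g_*$ acts trivially on $L^*/L$. Then $g$ is smoothly isotopic to a diffeomorphism which is the identity near $\nu Q$.
\end{lem}

\begin{proof}
The group $\mathrm{Diff}(\RP^2)$ is connected \cite{EE69}, so we may assume that $g|_Q=\id$. By uniqueness of tubular neighborhoods, we may also assume that $g$ is an orthogonal automorphism of the normal bundle near $\nu Q$. Since $g$ preserves orientation, it rotates each fiber.

Pull the normal bundle back to $S^2$ and orient its fibers. The deck transformation reverses this orientation. Thus the rotation angle is a smooth function $\theta:S^2\to\R$ with $\theta(x)+\theta(-x)=2\pi k$ for a fixed integer $k$. The functions $(1-t)\theta+t\pi k$ satisfy the same relation. After a further isotopy, $g$ is therefore fiberwise multiplication by $(-1)^k$ near $\nu Q$.

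It remains to show that $k$ is even. The restriction of the circle bundle $\del E\to Q$ to a one-sided circle in $Q$ is the Klein bottle
\[
[0,1]\times S^1/(0,z)\sim(1,\bar z).
\]
Multiplication by $-1$ exchanges the sections $z=1$ and $z=-1$, whose homology classes differ by the class $\mu$ of a fiber. Now $\mu\neq0$ in $H_1(\del E)$, because this group has order $4$ and its quotient by $\mu$ is $H_1(Q)=\Z/2$. So if $k$ were odd, $g$ would act nontrivially on $H_1(\del E)\cong L^*/L$.
\end{proof}

\subsection{Gluing two exteriors}

We apply these lemmas to two surfaces.

\begin{ex}\label{ex:W}
Consider $P\subset X$, and let $A=[S^2\times\{*\}]$ and $B=[\{*\}\times S^2]$. Since $[\Gamma]=A+3B$, the surface $P$ has Euler number $6+2=8$ and represents $A+B$ mod $2$. A fiber $\{*\}\times S^2$ away from the crosscap is a dual sphere. By Lemma~\ref{lem:exterior}, the exterior $W$ of $P$ is simply-connected, and $H_2(W)$ has the basis
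\[
\alpha=A+B,\qquad \beta=A-B,\qquad\text{with}\quad \alpha^2=2,\quad \beta^2=-2,\quad \alpha\cdot\beta=0.
\]
The dual lattice is generated by $\alpha/2$ and $\beta/2$. We have
\begin{equation}\label{eq:swap}
s_*\alpha=\alpha,\qquad s_*\beta=-\beta,
\end{equation}
so $s_*$ acts trivially on $H_2(W)^*/H_2(W)$.
\end{ex}

\begin{ex}\label{ex:V}
Define
\[
(Y,P'):=\bigl(\#_{10}(\CPb,\CP^1)\bigr)\,\#\,(S^4,R).
\]
The projective plane $P'$ has Euler number $-10+2=-8$, and a second line in any one summand is a dual sphere. Its mod $2$ class is the sum of the ten lines, so $x\cdot[P']\equiv x^2 \bmod 2$ for all $x\in H_2(Y)$. By Lemma~\ref{lem:exterior}, the exterior $V$ of $P'$ is simply-connected, and $H_2(V)$ is even and negative definite of rank $10$.
\end{ex}

Disk bundles over $\RP^2$ with oriented total space are classified by their Euler number, which changes sign when the orientation is reversed. Hence there is an orientation-reversing diffeomorphism $\nu P\to\nu P'$. Gluing by its restriction to the boundary, we obtain a closed oriented smooth 4-manifold
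\[
N:=W\cup V.
\]

\begin{prop}\label{prop:N}
The manifold $N$ is simply-connected and has $b^+(N)=1$. The class $\beta\in H_2(W)\subset H_2(N)$ is characteristic in $N$ and satisfies \eqref{eq:dim}.
\end{prop}

\begin{proof}
Van Kampen's theorem gives $\pi_1(N)=1$. Since $\del W$ is a rational homology sphere, $H_2(W)\oplus H_2(V)$ is a sublattice of finite index in $H_2(N)$. Therefore $b^+(N)=1$, $\sigma(N)=-10$ and $\chi(N)=14$. In particular, $2\chi(N)+3\sigma(N)=-2=\beta^2$.

By excision and duality, the cohomology sequence of $(N,V)$ reads
\[
H_2(W)\longrightarrow H^2(N)\longrightarrow H^2(V)\longrightarrow H_1(W)=0.
\]
Choose any characteristic class $c\in H^2(N)$. As $H_2(V)$ is even, the restriction of $c$ to $H^2(V)=H_2(V)^*$ is divisible by $2$. Restriction is onto, so after subtracting twice a class from $c$ we may assume that $c|_V=0$. Then $c=m\alpha+n\beta$ for some integers $m$ and $n$.

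The square of a characteristic element of a unimodular lattice is congruent to the signature mod $8$. Hence
\[
2m^2-2n^2\equiv-10 \pmod 8,\qquad\text{that is,}\qquad m^2-n^2\equiv3\pmod 4.
\]
This forces $m$ to be even and $n$ to be odd. Thus $\beta\equiv c \bmod 2$, and $\beta$ is characteristic.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Exotic projective planes in $S^2\times S^2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The manifold $W$ is spin because it lies in $S^2\times S^2$. By Example~\ref{ex:W} and Theorem~\ref{thm:Boyer}, the isometry \eqref{eq:swap} is induced by a homeomorphism of $W$ which is the identity on $\del W$. Extend it by the identity on $\nu P$ to a homeomorphism $h$ of $X$. Then $h_*$ and $f_*$ agree on the finite-index subgroup $H_2(W)$, hence on all of $H_2(X)$. By Theorem~\ref{thm:PQ}, the map $f\circ h^{-1}$ is topologically isotopic to the identity. Since $f\circ h^{-1}\circ i=f\circ i$, this isotopy carries $i$ to $f\circ i$.

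(ii) Suppose that $f(P)$ is smoothly isotopic to $P$. By isotopy extension, there is a diffeomorphism $g$ of $X$, isotopic to $f$, with $g(P)=P$. Since $g_*=s_*$, Example~\ref{ex:W} and Lemma~\ref{lem:normal} allow us to assume that $g$ is the identity near $\nu P$. Then
\[
G:=g|_W\cup\id_V
\]
is an orientation-preserving diffeomorphism of $N$. By \eqref{eq:swap}, it fixes the class $\alpha$ of positive square and sends $\beta$ to $-\beta$. In view of Proposition~\ref{prop:N}, this contradicts Lemma~\ref{lem:wall} with $c=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KMT}]
Take $f=s$ in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Association with a non-effective cork}

\begin{proof}[Proof of Corollary~\ref{cor:cork}]
We recall two standard facts about the Akbulut cork; see \cite{Ak91} and \cite[Section 9.3]{GS99}. It is described by a link of two unknots, one dotted and one $0$-framed, and $\tau$ comes from a symmetry exchanging them. First, replacing the dot by a zero gives $C\#S^2\times S^2$, and the symmetry is then an extension $\tilde\tau$ of $\tau$. Second, the double and the $\tau$-twisted double of $C$ are both $S^4$. So $C$ is simple and non-effective in $S^4$.

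Let $X^\circ$ be the complement in $X$ of an open ball disjoint from $P$. We regard
\[
P\subset X^\circ\subset C\#X\subset S^4\#X=X.
\]
Put $Z=S^4\setminus\operatorname{int}C$, and consider the diffeomorphism
\[
\tilde\tau\cup\id_Z:(C\#X)\cup_\tau Z\longrightarrow (C\#X)\cup_{\id}Z=X.
\]
Its domain is the connected sum of $X$ with the twisted double of $C$. It can therefore be identified with $X$ by a diffeomorphism which is the identity on $X^\circ$. This gives an orientation-preserving diffeomorphism $f$ of $X$ with $f|_{X^\circ}=\tilde\tau|_{X^\circ}$.

The isometries of $H_2(X)$ are $\pm\id$ and $\pm s_*$. Each is induced by a composition of $s$ and complex conjugation, and hence, after an isotopy, by a diffeomorphism supported in $X^\circ$. Precomposing $\tilde\tau$ with a suitable one, we arrange that $f_*=s_*$. Now $\tilde\tau\circ i=f\circ i$ is equivalent to $i$, and the two embeddings form an exotic pair by Theorem~\ref{thm:main}.
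\end{proof}

\end{document}
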